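\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\allowdisplaybreaks

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fP}{\mathfrak{P}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[Large exponents in the Lebesgue-Nagell equation]
{Differences between perfect powers : large exponents in the Lebesgue-Nagell equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the exponent $n$ in the equation $x^2+D=y^n$, for coprime $x$ and $y$ and arbitrary $D$ of either sign, in terms of the primes dividing $D$. If $D>0$ has no prime factor above $11$, the case solved by Bennett and Siksek, our bound for odd $n$ is $4.1\times 10^4$, where linear forms in logarithms gave $1.2\times 10^9$. If primes up to $17$ are allowed, it is $1.8\times 10^5$. We deduce that $y^n-x^2$, when positive, always has a prime factor exceeding $\log n$.
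\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

A square and a high power, if coprime, cannot differ by a product of small primes. Write $P(m)$ for the greatest prime factor of a nonzero integer $m$, with $P(\pm1)=1$. Bugeaud \cite{Bug} showed that $P(x^2-y^n)\ge c\log n$ for an effective constant $c>0$. In principle, therefore, one can solve the \emph{Lebesgue-Nagell equation}
\begin{equation}\label{LN}
x^2+D=y^n,\qquad x\ge 1,\quad y\ge 2,\quad \gcd(x,y)=1,\quad n\ge 3,
\end{equation}
subject to any given bound upon $P(D)$. The furthest this has been carried in practice is the following result \cite{BS1}.

\begin{thm}[Bennett and Siksek]\label{thm:BS}
Equation \eqref{LN} has exactly $1240$ solutions with $D>0$ and $P(D)\le 11$. They all satisfy $n\le 26$.
\end{thm}

If $D>0$ and $y$ is odd, the Primitive Divisor Theorem of Bilu, Hanrot and Voutier \cite{BHV} bounds $n$, for every $D$, by a small multiple of $P(D)$ times a class number. For even $y$, no bound of comparable size has been available. There the known arguments \cite{BMS}, \cite{BS1}, \cite{BS2}, \cite{Caz} rest upon linear forms in three complex logarithms (for which see \cite{MV}), and are carried out for one set of primes at a time. In the proof of Theorem \ref{thm:BS}, they give bounds for prime $n$ between $4\times10^8$ and $1.2\times 10^9$, and some $29000$ hours of sieving with Frey-Hellegouarch curves are spent on the exponents below these. Large exponents are one of the two obstacles named in \cite{BS1} to reaching $P(D)\le 17$. For $D<0$, Lombardo \cite{Lom} has recently obtained very small bounds, and a complete solution, for $D\in\{-2,-3,-5\}$. His method is designed for fixed $D$ and odd $y$.

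In this paper, we settle the large exponents for all $D$, of either sign, with no condition on the parity of $y$. Let $M=\Q(\sqrt{-D})$. If $M$ is quadratic, let $h^*$ be the number of classes in its principal genus, that is, the number of squares in its narrow class group. If $M$ is real quadratic, let $R^*=\log\varepsilon$, where $\varepsilon>1$ generates the totally positive units. If $M=\Q$, set $h^*=R^*=1$. Finally, put
\[
n^*=\frac{n}{\gcd(n,2)},\qquad Q=\max\{13,P(D)\},\qquad
s=\max\big\{5,\ \#\{\text{odd primes } p\mid D\}\big\}.
\]

\begin{thm}\label{thm:main}
Every solution of \eqref{LN} satisfies
\[
n^*<\begin{cases}
210\,h^*s\,Q & \text{if } D>0,\\
7000\,h^*R^*s^2Q & \text{if } D<0.
\end{cases}
\]
\end{thm}

For small sets of primes this takes the following form.

\begin{thm}\label{thm:table}
If $P(D)\le P_0$ in \eqref{LN}, then $n^*$ is less than the corresponding entry below.
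\[
\begin{array}{|c|c|c||c|c|}\hline
P_0 & D>0 & D<0 & P_0 & D>0\\ \hline
11 & 4.1\times10^4 & 7.3\times 10^7 & 19 & 3\times 10^6\\
13 & 8.2\times10^4 & 1.7\times 10^8 & 23 & 1.2\times 10^7\\
17 & 1.8\times10^5 & 8.1\times 10^8 & 37 & 9\times 10^8\\ \hline
\end{array}
\]
\end{thm}

Thus, for $D>0$, the bound $1.2\times10^9$ obtained in \cite{BS1} for primes up to $11$ holds for primes up to $37$. The constants are also small enough to join up with Theorem \ref{thm:BS} and give an inequality free of exceptions.

\begin{thm}\label{thm:log}
Let $x\ge1$ and $y\ge 2$ be coprime integers and let $n\ge3$. If $y^n>x^2$, then
\[
P(x^2-y^n)>\log n .
\]
Whatever the sign of $x^2-y^n$, we have $P(x^2-y^n)>2\log n$ once $n$ exceeds an effective absolute constant.
\end{thm}

These results concern the exponent. We do not extend the list of solutions in Theorem \ref{thm:BS}, which would require machine computation for the exponents below our bounds. The proof of Theorem \ref{thm:main} needs neither a computer nor modular forms. Its ingredients are
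\begin{itemize}
\item an auxiliary number $\beta\in M$ which imitates a fractional power of $(x+\sqrt{-D})/(x-\sqrt{-D})$, and which the box principle places close to $1$; this is what removes the third logarithm. The use of the box principle to lower the number of logarithms goes back to Bombieri \cite{Bom}; see also Bilu and Bugeaud \cite{BiBu}.
\item an interpolation determinant of the kind introduced by Laurent \cite{Lau}, \cite{LMN}, and used $p$-adically by Bugeaud and Laurent \cite{BuLa}, here built on a thin strip of lattice points adapted to $\beta$.
\item two devices from Lombardo \cite{Lom}, namely Chebyshev expansions and the simultaneous use of both conjugates of a linear form.
\end{itemize}

The paper is organized as follows. Section \ref{sec:fact} sets up the factorization of \eqref{LN}. Section \ref{sec:prim} disposes of the cases that yield to primitive divisors. Section \ref{sec:det} contains the determinant argument, which we apply to $D>0$ in Section \ref{sec:pos} and to $D<0$ in Section \ref{sec:neg}. Theorems \ref{thm:table} and \ref{thm:log} are deduced in Section \ref{sec:class}.

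%------------------------------
\section{Factorizations and related objects}\label{sec:fact}
%------------------------------

Fix a solution of \eqref{LN}. At most $(Q-1)/3$ integers in $[5,Q]$ are coprime to $6$, so
\begin{equation}\label{sQ}
s\le (Q+2)/3\le 5Q/13 .
\end{equation}
We view $M$ inside $\C$, with $\sqrt{-D}>0$ if $D<0$. For a place $w$ of $M$ above the place $v$ of $\Q$, let $|\cdot|_w$ extend the usual absolute value on $\Q_v$, and put $d_w=[M_w:\Q_v]/[M:\Q]$. For $\gamma\in M^*$, the product formula and the absolute logarithmic height read
\[
\sum_w d_w\log|\gamma|_w=0\qquad\text{and}\qquad h(\gamma)=\frac12\sum_w d_w\big|\log|\gamma|_w\big| .
\]
Let $\cT$ be the group of elements of norm $1$ if $M$ is quadratic, and let $\cT=\Q^*$ otherwise. Set
\[
\alpha=\frac{x+\sqrt{-D}}{\gcd(y,2)},\qquad \overline\alpha=\frac{x-\sqrt{-D}}{\gcd(y,2)},\qquad \xi=\alpha/\overline\alpha\in\cT,\qquad \psi=\log\xi,
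\]
with the principal branch of the logarithm. Note that $\xi>0$ if $D<0$. The sum and product of $\alpha$ and $\overline\alpha$ are coprime integers, so $\alpha$ and $\overline\alpha$ are coprime elements of $\OO_M$, and
\begin{equation}\label{H}
H:=h(\xi)=\log|\alpha|\ge \frac n2\log y-\log 2 .
\end{equation}
We measure the closeness of $\xi$ to $1$ by
\[
\Lambda_\infty=-\log|1-\xi^{-1}|\qquad\text{and}\qquad \Lambda_p=\ord_p(\alpha-\overline\alpha)\log p ,
\]
where $\ord_p(p)=1$. As $(\alpha-\overline\alpha)^2$ is $-D$ for even $y$ and $-4D$ for odd $y$, we have
\begin{equation}\label{sum}
\Lambda_\infty+\sum_{p\mid 2D}\Lambda_p=H .
\end{equation}
If $\Lambda_p>0$, then $p\nmid y$ and $|\xi-1|_w=e^{-\Lambda_p}$ for all $w\mid p$. Our aim is to show that, for large $n$, the terms on the left of \eqref{sum} are too small to add up to $H$.

Consider the ideals $\fA=(\alpha,y)$, $\overline\fA=(\overline\alpha,y)$, $\fP=(\alpha,2)$ and $\overline\fP=(\overline\alpha,2)$. Then $\fA\overline\fA=(y)$, $\fP\overline\fP=(\gcd(y,2))$ and
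\begin{equation}\label{fact}
(\alpha)=\fA^n\fP^{-2},\qquad (\xi)=\fB^n\fE^{-2},\qquad\text{where } \fB=\fA/\overline\fA\ne(1),\quad \fE=\fP/\overline\fP .
\end{equation}
Define
\[
(\fC,\nu_0)=\begin{cases}
\big(\fB,\ h^*/n\big) & \text{if $n$ is even},\\
\big(\fB^{(n+1)/2}\fE^{-1},\ h^*(n+1)/(2n)\big) & \text{if $n$ is odd}.
\end{cases}
\]

\begin{lem}\label{lem:beta}
The ideal $\fC^{h^*}$ has a generator $\beta_0\in\cT$, positive if $D<0$, and
\[
\frac12\sum_{w\nmid\infty}d_w\big|\log|\beta_0|_w-\nu_0\log|\xi|_w\big|\le\tau:=\frac{h^*\log 2}{2n^*}.
\]
\end{lem}

\begin{proof}
The first claim is clear for $M=\Q$. Otherwise $\fC$ is the quotient of an ideal by its conjugate, so it has norm $1$ and its narrow class is a square. Hence $\fC^{h^*}$ has a generator of norm $1$, totally positive if $M$ is real. By \eqref{fact}, the divisor of $\beta_0$ minus $\nu_0$ times that of $\xi$ is $h^*/n^*$ times that of $\fE$. The inequality follows, since $\fP\overline\fP$ divides $2$.
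\end{proof}

We also need to know the cost of making an element of $\cT$ close to $1$ at a prime.

\begin{lem}\label{lem:index}
Let $p^k>2$ be a prime power, and put
\[
(q,g)=\begin{cases}
\big(\tfrac32p^k,\ p^k\big) & \text{if $p$ ramifies in $M$},\\
\big(p^k,\ \tfrac12p^{k-1}(p+1)\big) & \text{otherwise}.
\end{cases}
\]
Among the $\gamma\in\cT$ which are units above $p$, those for which one of $\pm\gamma$ lies within $1/q$ of $1$ at every $w\mid p$ form a subgroup of index at most $g$. We have $g\le 3q/4$, and $g\le 2q/3$ if $p$ is odd.
\end{lem}

\begin{proof}
Since $|2|_w>1/q$, it is enough to show that the condition $|\gamma-1|_w\le 1/q$ defines a subgroup of index at most $2g$. If $M=\Q$ or $p$ splits, the index is at most $p^{k-1}(p-1)$, the conjugate of $\gamma$ being $\gamma^{-1}$ in the split case. Otherwise, by Hilbert's Theorem 90, the map $z\mapsto z/\overline z$ sends $M_w^*/\Q_p^*$ onto the elements of norm $1$ in $M_w$. The subgroup $\Q_p^*(1+p^k\OO_w)$ has index $2g$ in $M_w^*$. For $z=1+p^ka$ with $a\in\OO_w$, we have
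\[
|z/\overline z-1|_w=p^{-k}|a-\overline a|_w\le p^{-k}|\Delta|_p^{1/2}\le 1/q,
\]
where $\Delta$ is the discriminant of $M$.
\end{proof}

%------------------------------
\section{Primitive divisors : $D>0$ and $y$ odd or a power of $2$}\label{sec:prim}
%------------------------------

The argument of this section is standard. Let $\delta$ be a non-unit integer of an imaginary quadratic field, coprime to its conjugate. The Primitive Divisor Theorem \cite{BHV} provides, for every $m>30$, a prime $p$ such that $\delta/\overline\delta$ has order exactly $m$ modulo the primes above $p$. In particular, $p\equiv\pm1\pmod m$.

\begin{prop}\label{prop:prim}
If $D>0$ and $y$ is odd or a power of $2$, then $n\le 2+2h^*\max\{30,Q+1\}$.
\end{prop}

\begin{proof}
By \eqref{fact}, the ideal $(\alpha)$ is the $n'$-th power of $\fA$ or of $\fP$, with $n'\ge n-2$. The order $t$ of the class of that ideal divides both $n'$ and $2h^*$. So $\alpha=\zeta\delta^m$, with $m=n'/t$, $\zeta$ a root of unity and $\delta$ as above. If $M=\Q(\sqrt{-3})$, then $y$ is odd and $\alpha\equiv1\pmod 2$; choosing $\delta\equiv 1\pmod 2$ gives $\zeta=\pm1$. In all cases, then, $\xi=\zeta^2(\delta/\overline\delta)^m=\pm(\delta/\overline\delta)^m$.

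Suppose that $m>30$, and apply the Primitive Divisor Theorem to $m$ or $2m$, according as the sign is $+$ or $-$. We obtain a prime $p\ge m-1$ above which $\xi\equiv1$. Then $p\mid 2D$, and so $m\le Q+1$.
\end{proof}

%------------------------------
\section{An interpolation determinant}\label{sec:det}
%------------------------------

The following proposition says that $\xi$ is not very close to $1$ at a place $v$, provided some $\beta$ resembling $\xi^\nu$ is moderately close to $1$ there.

\begin{prop}\label{prop:det}
Let $v$ be a prime or $\infty$, let $L\ge3$ be an integer, and let $\lambda\ge\log3$ and $\sigma,\eta\in(0,1]$. Let $\beta\in\cT$ be multiplicatively independent of $\xi$, and write $\beta=e^{\theta+\nu\psi}$ with $\nu\in\R$ and $\theta\in\C$. Put
\[
a_w=\log|\beta|_w-\nu\log|\xi|_w\qquad\text{and}\qquad \eta_0=\frac12\sum_{w\nmid\infty}d_w|a_w| .
\]
Suppose that the following hold.
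\begin{enumerate}[label=(\roman*)]
\item If $v=\infty$, then $\eta_0+\frac12|\theta|\cosh\lambda\le\eta$. If $v$ is a prime, then $\eta_0+\frac12|\re\theta|\le\eta$, and $|\beta-1|_w\le e^{-\lambda}$ for all $w\mid v$.
\item Either $\kappa=1.06$ and $\sigma H\ge 300L\lambda$, or $v$ is a prime, $\kappa=1.25$ and $\sigma H\ge17L\lambda$.
\item We have
\begin{equation}\label{star}
(L-1)\lambda>\log\left(1.2\,\kappa L\sqrt{\frac{\lambda}{\sigma\eta}}\right)+4\kappa\left\lfloor\frac{L^2}{4}\right\rfloor\sqrt{\frac{\lambda\eta}{\sigma}} .
\end{equation}
\end{enumerate}
Then $\Lambda_v<\sigma H$.
\end{prop}

We shall use Nesterenko's zero lemma from \cite{LMN}, whose short proof we recall.

\begin{lem}\label{lem:zero}
Let $\Sigma_1$ and $\Sigma_2$ be subsets of the group $\C\times\C^*$. Suppose that $\Sigma_1$ consists of $L$ points with distinct second coordinates, and $\Sigma_2$ of $(K-1)L+1$ points with distinct first coordinates. Then no nonzero polynomial $F(X,Y)$ with $\deg_XF<K$ and $\deg_YF<L$ vanishes on $\Sigma_1\Sigma_2$.
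\end{lem}

\begin{proof}
Suppose that $F=\sum_{i=1}^r F_i(X)Y^{\ell_i}$ does, with distinct $\ell_i$ and nonzero $F_i$. By Vandermonde, there are points $(X_j,Y_j)\in\Sigma_1$, $1\le j\le r$, with $\det(Y_j^{\ell_i})\ne0$. The polynomial $\det\big(F_i(X+X_j)Y_j^{\ell_i}\big)$ is then nonzero, of degree $\sum\deg F_i\le (K-1)L$. But it vanishes at $X'$ for every $(X',Y')\in\Sigma_2$, since the matrix there annihilates the vector with entries $(Y')^{\ell_i}$.
\end{proof}

The rest of this section proves Proposition \ref{prop:det}. Suppose that $\Lambda_v\ge\sigma H$, and set
\[
K=\left\lfloor\frac{\sigma H}{L\lambda}\right\rfloor,\qquad N=KL,\qquad J=\kappa N\sqrt{\frac{\lambda}{\sigma\eta}},\qquad U=\frac{J\eta}{H},\qquad b=\frac{e^{3/2}J}{4K}.
\]
Then $\Lambda_v\ge\sigma H\ge N\lambda$. The logarithm in \eqref{star} is positive and $4\lfloor L^2/4\rfloor\ge L^2-1$, so $\kappa(L+1)\sqrt{\eta/(\sigma\lambda)}<1$. As $\sigma\le1$, it follows that
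\begin{equation}\label{Ub}
U\le\kappa\sqrt{\sigma\eta/\lambda}<1/L\qquad\text{and}\qquad b>L(L+1).
\end{equation}

\subsection{Construction of the determinant}
Put $\rho=\sqrt{H/\eta}$ and $W=\sqrt{L-1}+\sqrt{(K-1)L}$. By (ii), we have $\sqrt{K+1}\le(\kappa-1)K$, whence $(1+\sqrt{K-1})\sqrt{K+1}\le\kappa K$. Since $K+1>\sigma H/(L\lambda)$, this gives $W\le\kappa N\sqrt{\lambda/(\sigma H)}$. In other words,
\[
\rho W\le J\qquad\text{and}\qquad W/\rho\le U .
\]
Let $t$ be $L-1$ or $(K-1)L$. There are more than $\rho\sqrt t$ integers $j$ in $[0,\rho\sqrt t]$. By averaging, some arc of length $\sqrt t/\rho<1$ in $\R/\Z$ contains $j\nu$ for more than $t$ of them. We thus find $t+1$ pairs $(j,m)\in\Z^2$, with distinct $j\in[0,\rho\sqrt t]$, for which the numbers $j\nu-m$ lie in an interval of length $\sqrt t/\rho$.

As $\beta$ and $\xi$ are multiplicatively independent, the two resulting sets of points $(j,\beta^j\xi^{-m})$ satisfy the hypotheses of Lemma \ref{lem:zero}. Hence their product contains points $(j_i,\gamma_i)$, $1\le i\le N$, with $\gamma_i=\beta^{j_i}\xi^{-m_i}$, such that
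\[
\cD=\det\left(\binom{j_i}{k}\gamma_i^{\ell}\right)\ne0 .
\]
Here the rows are indexed by the pairs $(k,\ell)$ with $0\le k<K$ and $0\le\ell<L$. Writing $u_i=j_i\nu-m_i$, we have $0\le j_i\le J$ and $|u_i-u_0|\le U/2$ for some real $u_0$.

Put $\ell'=\ell-(L-1)/2$ and $\Gamma=\sum_{k,\ell}|\ell'|=K\lfloor L^2/4\rfloor$. By the product formula,
\begin{equation}\label{prod}
\sum_w d_wE_w=0,\qquad\text{where}\quad E_w=\log|\cD|_w-\frac{L-1}{2}\sum_i\log|\gamma_i|_w .
\end{equation}

\subsection{Estimates at an arbitrary place}
Since $\log|\gamma_i|_w=j_ia_w+u_i\log|\xi|_w$, these $N$ numbers lie within
\[
r_w=\tfrac12\big(J|a_w|+U\big|\log|\xi|_w\big|\big)
\]
of a common centre. The centre contributes nothing to $E_w$, because $\sum\ell'=0$. Therefore
\begin{equation}\label{fin}
E_w\le\Gamma r_w\qquad\text{for } w\nmid\infty .
\end{equation}

Now let $w\mid\infty$. Let $T_k$ be the $k$-th Chebyshev polynomial and $t_i=2j_i/J-1\in[-1,1]$. Row operations replace $\binom{j_i}{k}$ by $c_kT_k(t_i)$ without changing $\cD$, where $c_0=1$ and $c_k=2(J/4)^k/k!$ for $k\ge1$. With $C=\sum_{k,\ell}\log c_k$, Hadamard's inequality yields
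\begin{equation}\label{inf}
E_w\le\Gamma r_w+C+\tfrac N2\log N\qquad\text{for } w\mid\infty .
\end{equation}
To estimate $C$, we use
\[
\sum_{k<K}\log k!\ge\tfrac12K^2\log K-\tfrac34K(K-1).
\]
This is true for $K\le2$. For $K\ge2$, passing to $K+1$ increases the right side by
\[
\int_K^{K+1}\big(t\log t-t+\tfrac34\big)\,dt\le\big(K+\tfrac12\big)\log K-K+0.86<\log K!,
\]
by convexity and Stirling's formula. Consequently,
\begin{equation}\label{C}
C\le\tfrac N2\big((K-1)\log b+\log(4/K)\big).
\end{equation}

\subsection{Estimates above $v$}
Suppose first that $v$ is a prime and $w\mid v$. We have $|\xi-1|_w\le e^{-N\lambda}$ and, for integers $j\ge0$,
\[
\binom jk\beta^{\ell j}=\beta^{\ell k}\sum_{r\ge k}\binom rk(\beta^\ell-1)^{r-k}\binom jr .
\]
So row $(k,\ell)$ is a combination of the integer vectors $\big(\binom{j_i}{r}\big)_i$, with coefficients of absolute value at most $e^{(k-r)\lambda}$, plus an error vector with entries at most $e^{(k-N)\lambda}$. Expand $\cD$ by multilinearity, giving each error vector the index $r=N$. In a nonzero term no index below $N$ is repeated, so the indices sum to at least $N(N-1)/2$. The values of $k$ sum to $N(K-1)/2$, and the $\gamma_i$ are units at $w$. Hence
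\begin{equation}\label{vfin}
E_w\le-\tfrac12\lambda N(N-K).
\end{equation}

Suppose next that $v=\infty$, so that $|\psi|\le2e^{-N\lambda}$. Let $w\mid\infty$. After changing the signs of both $\theta$ and $\psi$ if $w$ is the second real place, we have $\gamma_i=\exp(j_i\theta+u_i\psi)$ at $w$. Removing factors from the rows and columns, we find that
\[
E_w=C+\log\Big|\det\Big(f_{k,\ell}(t_i)\,e^{\ell'(u_i-u_0)\psi}\Big)\Big|,\qquad\text{where } f_{k,\ell}(t)=T_k(t)\,e^{\ell'\theta Jt/2}.
\]
By \eqref{Ub}, $|e^{\ell'(u_i-u_0)\psi}-1|\le e^{-N\lambda}$. On and inside the ellipse $t=(z+z^{-1})/2$, $|z|=e^\lambda$, we have
\[
|f_{k,\ell}(t)|\le B_{k,\ell}:=\exp\big(k\lambda+\tfrac12|\ell'\theta|J\cosh\lambda\big).
\]
By Cauchy's inequality in the variable $z$, the coefficient of $T_r$ in the Chebyshev expansion of $f_{k,\ell}$ is at most $2B_{k,\ell}e^{-r\lambda}$. As $e^\lambda\ge3$, the function $f_{k,\ell}$ differs on $[-1,1]$ from a polynomial of degree less than $r$ by at most $3B_{k,\ell}e^{-r\lambda}$.

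Divide each row by $B_{k,\ell}$. For $0\le r<N$, the resulting matrix is entrywise within $4e^{-r\lambda}$ of a matrix of rank at most $r$, so its $(r+1)$-st singular value is at most $4Ne^{-r\lambda}$. Multiplying these bounds, we obtain
\begin{equation}\label{vinf}
E_w\le\tfrac12\Gamma J|\theta|\cosh\lambda+C+N\log(4N)-\tfrac12\lambda N(N-K).
\end{equation}

\subsection{Conclusion of the proof}
In \eqref{prod}, use \eqref{vfin} or \eqref{vinf} at the places above $v$, and \eqref{fin} or \eqref{inf} elsewhere. Since $|a_w|=|\re\theta|$ for $w\mid\infty$, hypothesis (i) gives
\[
\tfrac12\lambda N(N-K)\le\Gamma(J\eta+UH)+C+\tfrac N2\log Z,
\]
where $Z=N$ if $v$ is a prime and $Z=16N^2$ if $v=\infty$. Now $J\eta=UH=\kappa N\sqrt{\lambda\eta/\sigma}$. Dividing by $NK/2$ and using \eqref{C}, we get
\[
(L-1)\lambda\le4\kappa\left\lfloor\frac{L^2}4\right\rfloor\sqrt{\frac{\lambda\eta}\sigma}+\log b+\frac1K\log\frac{4Z}{Kb}.
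\]
By \eqref{Ub}, the last term is negative if $v$ is a prime. If $v=\infty$, it is at most $K^{-1}\log(64K)<0.04$, as $K\ge300$. Since $e^{1.54}/4<1.2$, this contradicts \eqref{star}, and Proposition \ref{prop:det} is proved. \qed

%------------------------------
\section{Equation \eqref{LN} with $D>0$ and $y$ even}\label{sec:pos}
%------------------------------

Suppose that $D>0$ and $n^*\ge210h^*sQ$. By Proposition \ref{prop:prim}, $y$ is even and has an odd prime factor. The ideals $\fB$ and $\fE$ are then multiplicatively independent, and hence so are $\beta_0$ and $\xi$. Since $y\ge6$, we have
\[
\tau\le\frac{\log2}{420\,sQ}<2.54\times10^{-5}\qquad\text{and}\qquad H\ge0.89\,n\ge186\,sQ .
\]

\begin{lem}\label{lem:arch}
We have $\Lambda_\infty<0.7H$.
\end{lem}

\begin{proof}
Take
\[
L=3,\qquad \lambda=4.4,\qquad \sigma=0.7,\qquad \eta=0.0573,\qquad \kappa=1.06 .
\]
The number $\theta_0=\log\beta_0-\nu_0\psi$ is purely imaginary. The parallelogram
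\[
\tau|j|+\tfrac12|j\theta_0+k\pi i|\cosh\lambda\le\eta
\]
in the $(j,k)$-plane has area $4\eta^2/(\pi\tau\cosh\lambda)>4$, as $\cosh\lambda<40.74$. By Minkowski's theorem it contains a nonzero integer point, and clearly $j\ne0$ there. By Lemma \ref{lem:beta}, hypothesis (i) of Proposition \ref{prop:det} holds with $\beta=(-1)^k\beta_0^j$, $\nu=j\nu_0$ and $\theta=j\theta_0+k\pi i$. Hypothesis (ii) holds since $H>12000$. The two terms on the right of \eqref{star} are less than $3.69$ and $5.09$, while the left side is $8.8$.
\end{proof}

\begin{lem}\label{lem:padic}
For every prime $p\mid D$, we have $\Lambda_p<0.3H/s$.
\end{lem}

\begin{proof}
The prime $p$ is odd and does not divide $y$. In Lemma \ref{lem:index}, take the least $k$ for which $q\ge7$, so that $q\le2Q$. We obtain $\beta=\pm\beta_0^j$, with $1\le j\le2q/3$, lying within $1/q$ of $1$ above $p$. Hypothesis (i) of Proposition \ref{prop:det} holds with $\nu=j\nu_0$, $\re\theta=0$ and
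\[
\lambda=\log q,\qquad \eta=\frac{q}{900\,sQ}.
\]
Take $\sigma=0.3/s$ and $\kappa=1.25$, and let $\mu=\log(2Q)>3.25$. As $\lambda\le\mu$, we may choose $L$ so that $L\lambda=a\mu$ with $7\le a\le8$. Then $\sigma H\ge55Q\ge17L\lambda$, which is (ii).

We have $\eta/\sigma=q/(270Q)$ and, by \eqref{sQ}, $1/(\sigma\eta)\le444Q^3/q$. So \eqref{star} follows from
\begin{equation}\label{need}
a\mu>\log\Big(32\,a\mu\,Q^{3/2}\sqrt{q/\lambda}\Big)+0.0761\,a^2\mu^2\sqrt{\frac{q}{Q\lambda^3}} .
\end{equation}
Here $q/\lambda\le2Q/\mu$. The function $e^t/t^3$ is convex and increases for $t\ge3$, and $7/\log^37<1.27\cdot26/\log^326$. Hence $q/\lambda^3\le2.54\,Q/\mu^3$. After division by $\mu$, the right side of \eqref{need} is therefore at most
\[
2+\frac{\log(91\sqrt\mu)}{\mu}+\frac{0.122\,a^2}{\sqrt\mu}\le3.57+0.068\,a^2 .
\]
This is less than $a$ at $a=7$ and $a=8$, and so, by convexity, in between.
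\end{proof}

As $y$ is even, $\Lambda_2=0$, and Lemmata \ref{lem:arch} and \ref{lem:padic} contradict \eqref{sum}. This proves Theorem \ref{thm:main} for $D>0$.

%------------------------------
\section{Equation \eqref{LN} with $D<0$}\label{sec:neg}
%------------------------------

Suppose that $D<0$ and $n^*\ge7000h^*R^*s^2Q$. Since $R^*\ge\log\frac{3+\sqrt5}2>0.96$, it follows from \eqref{H} that $H\ge n/3\ge2200s^2Q$. The left side of \eqref{sum} has at most $s+2\le7s/5$ terms, so there is a place $v$ with
\begin{equation}\label{big}
\Lambda_v\ge\sigma H,\qquad\text{where }\sigma=\frac5{7s}.
\end{equation}
If $v$ is a prime, take $(q,g)$ from Lemma \ref{lem:index}, with the least $k$ for which $q\ge25$. If $v=\infty$, take $q=25$ and $g=\cosh(\log q)$. In both cases $25\le q\le25Q$ and $g\le3q/4$. Put
\[
\lambda=\log q\qquad\text{and}\qquad\eta=\frac1{164\,s}\sqrt{\frac qQ},
\]
so that $g\tau R^*\le\eta^2$ and $\eta<0.043\,\sigma<0.01$.

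\begin{lem}\label{lem:choice}
There are $\beta\in\cT$, positive if $v=\infty$, and an integer $j$, with $(\beta)=\fC^{h^*j}$ and $0<\tau|j|\le\eta$, such that hypothesis (i) of Proposition \ref{prop:det} holds with $\nu=j\nu_0$.
\end{lem}

\begin{proof}
Now $\theta_0=\log\beta_0-\nu_0\psi$ is real. Let $M$ be quadratic and $v$ a prime. The pairs $(j,k)$ for which one of $\pm\beta_0^j\varepsilon^k$ is within $1/q$ of $1$ above $v$ form a lattice of index at most $g$ in $\Z^2$. The parallelogram
\[
\tau|j|+\tfrac12|j\theta_0+kR^*|\le\eta
\]
has area $4\eta^2/(\tau R^*)\ge4g$, so it contains a nonzero point of this lattice. There $j\ne0$, as $\eta<R^*/2$, and we take $\beta=\pm\beta_0^j\varepsilon^k$. If $v=\infty$, argue likewise with the lattice $\Z^2$, the coefficient $g/2$ in place of $1/2$, and the sign $+$.

If $M=\Q$, then $e^{n^*\theta_0}\in\{1,2,1/2\}$, so $|\theta_0|\le2\tau$. Take $\beta=\pm\beta_0^j$ with $1\le j\le g$ from Lemma \ref{lem:index} if $v$ is a prime, and $\beta=\beta_0$ if $v=\infty$. The quantity to be bounded in (i) is at most $2g\tau\le2\eta^2\le\eta$.
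\end{proof}

\begin{lem}\label{lem:indep}
The numbers $\beta$ and $\xi$ are multiplicatively independent.
\end{lem}

\begin{proof}
Let $\beta'=\beta$ if $n$ is even and $\beta'=\beta^2\xi^{-h^*j}$ if $n$ is odd. Then $(\beta')=\fB^{h^*j}\ne(1)$. Moreover, $\log|\beta'|_w-(h^*j/n)\log|\xi|_w$ equals $a_w$ or $2a_w$, so
\[
h(\beta')\le2\eta+\frac{h^*|j|}{n}H\le2\eta+\frac{2\eta H}{\log2}\le3\eta H .
\]
If the lemma fails, then $\xi=\pm\gamma^m$ and $\beta'=\pm\gamma^r$ for some $\gamma\in\cT$, with $0<|r|\le m$. Every element of $\cT$ other than $\pm1$ has height at least $\frac12\log2$, so $m\le3H$. Taking real or $v$-adic logarithms at a place $w\mid v$, we have $r\log\xi=m\log\beta'$, whence $|\log\xi|_w\ge|\log\beta'|_w/m$.

If $v$ is a prime, both $\xi$ and $\beta'$ lie within $1/25$ of $1$, where the logarithm is an isometry. In either case, using Liouville's inequality,
\[
|\log\xi|_w\le2e^{-\Lambda_v}\qquad\text{and}\qquad|\log\beta'|_w\ge\tfrac12\min\{1,|\beta'-1|_w\}\ge\tfrac18e^{-2h(\beta')}.
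\]
Thus $\Lambda_v\le6\eta H+\log(48H)$. Since $6\eta<0.26\,\sigma$ and $\sigma H\ge100\sqrt H$, this contradicts \eqref{big}.
\end{proof}

It remains to check (ii) and (iii), with $\kappa=1.06$. Let $\mu=\log(25Q)>5.78$, and choose $L$ so that $L\lambda=a\mu$ with $3.75\le a\le4.75$. Then $\sigma H\ge7500Q\ge300L\lambda$. By \eqref{sQ}, inequality \eqref{star} follows from
\begin{equation}\label{need2}
a\mu>\log\Big(7.5\,a\mu\,Q^{5/4}q^{3/4}\lambda^{-1/2}\Big)+0.098\,a^2\mu^2\Big(\frac{q}{Q\lambda^6}\Big)^{1/4}.
\end{equation}
We have $q^{3/4}\lambda^{-1/2}\le(25Q)^{3/4}\mu^{-1/2}$. The function $e^t/t^6$ is convex, and its value at $t=\log25$ is less than $2.64$ times its minimum, which is attained at $t=6$. Hence $q/\lambda^6\le66\,Q/\mu^6$. After division by $\mu$, the right side of \eqref{need2} is at most
\[
2+\frac{\log(0.64\sqrt\mu)}\mu+\frac{0.28\,a^2}{\sqrt\mu}\le2.08+0.117\,a^2,
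\]
where we have used $\log z\le z^2/(2e)$. This is less than $a$ at $a=3.75$ and $a=4.75$, and so in between. Proposition \ref{prop:det} now contradicts \eqref{big}, and the proof of Theorem \ref{thm:main} is complete.

%------------------------------
\section{Class numbers : proofs of Theorems \ref{thm:table} and \ref{thm:log}}\label{sec:class}
%------------------------------

Suppose that $P(D)\le P_0$, where $P_0\ge11$, and put
\[
\Pi=\prod_{3\le p\le P_0}p\qquad\text{and}\qquad\Theta=\prod_{5\le p\le P_0}\frac{\sqrt p}{2}.
\]
Let $M$ be quadratic, with discriminant $\Delta$, character $\chi$ and narrow class number $h^+$, and let $t$ be the number of primes dividing $\Delta$. By genus theory, $h^*=h^+/2^{t-1}$. By the class number formula, $\sqrt{|\Delta|}\,L(1,\chi)$ equals $\pi h^+$ if $\Delta<-4$, and $h^+R^*$ if $\Delta>0$. Ramar\'e \cite{Ram} proved that
\[
L(1,\chi)\le\tfrac12\log|\Delta|+\begin{cases}\frac52-\log6&\text{if }\Delta<0,\\ 0&\text{if }\Delta>0.\end{cases}
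\]
Since $\sqrt{|\Delta|}/2^t\le\sqrt2\,\Theta$, we obtain
\begin{equation}\label{hbound}
h^*\le\frac{\sqrt2\,\Theta}{\pi}\big(\log(8\Pi)+1.42\big)\quad\text{if } D>0,\qquad h^*R^*\le\sqrt2\,\Theta\log(8\Pi)\quad\text{if } D<0 .
\end{equation}
These hold trivially if $M=\Q$ or $\Delta\in\{-3,-4\}$. If $D>0$ and $y$ is even, then $\Delta=-d$ with $d\mid\Pi$ and $d\equiv7\pmod 8$, and the first bound improves to
\begin{equation}\label{hbound2}
h^*\le\frac\Theta\pi(\log\Pi+1.42).
\end{equation}

\subsection{Proof of Theorem \ref{thm:table}}
If $D<0$, then \eqref{hbound} gives $h^*R^*\le32$, $74$ and $188$ for $P_0=11$, $13$ and $17$, and we apply Theorem \ref{thm:main}. If $D>0$ and $y$ is odd, then Proposition \ref{prop:prim} and \eqref{hbound} give bounds smaller than those claimed.

Let $D>0$ and $y$ be even. For $P_0\le17$ there are sixteen possible fields, with the following class numbers.
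\[
\begin{array}{|c|cccccccc|}\hline
d & 7&15&55&231&39&143&455&15015\\
h^+ & 1&2&4&12&4&10&20&96\\
h^* & 1&1&2&3&2&5&5&6\\ \hline
d & 119&255&935&3927&663&2431&7735&255255\\
h^+ & 10&12&28&40&16&28&48&256\\
h^* & 5&3&7&5&4&7&6&8\\ \hline
\end{array}
\]
So $h^*\le3$, $6$ and $8$ for $P_0=11$, $13$ and $17$. For $P_0=19$, $23$ and $37$, inequality \eqref{hbound2} gives $h^*\le107$, $303$ and $10500$. In these six cases $s$ is at most $5$, $5$, $6$, $7$, $8$ and $11$, and Theorem \ref{thm:main} yields the stated bounds. \qed

\subsection{Proof of Theorem \ref{thm:log}}
Let $D>0$. By Lebesgue \cite{Leb}, $D\ne1$. Luca \cite{Luca} showed that $n\le4$ if $P(D)\le3$. If $5\le P(D)\le11$, then $n\le26$ by Theorem \ref{thm:BS}. If $P(D)\in\{13,17,19\}$, then $n\le2n^*<e^{P(D)}$ by Theorem \ref{thm:table}.

Suppose then that $Q=P(D)\ge23$, and take $P_0=Q$. We have $\Theta<0.037\sqrt\Pi$ and, by Rosser and Schoenfeld \cite{RS}, $\log(2\Pi)<1.02\,Q$. So \eqref{hbound} gives $h^*<0.014\,Qe^{0.51Q}$. By Theorem \ref{thm:main} and \eqref{sQ},
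\[
n<162\,h^*Q^2<2.3\,Q^3e^{0.51Q}<e^Q .
\]

Finally, for $D$ of either sign, Theorem \ref{thm:main}, \eqref{hbound} and the Prime Number Theorem with its classical error term give
\[
\log n\le\log\Theta+O(\log Q)=\frac Q2-\big(\log2+o(1)\big)\frac{Q}{\log Q},
\]
with effective constants. If $n$ is large, then so is $Q$, and hence $P(D)=Q>2\log n$. \qed

%------------------------------
\section{Concluding remarks}
%------------------------------

The sieve in \cite{BS1} was run over about $3.7\times10^9$ triples, each made up of an elliptic curve, a quadratic field and a prime exponent. With Theorem \ref{thm:table}, fewer than $5\times10^5$ of them are needed. To list the solutions with $D>0$ and $P(D)\le13$, or $P(D)\le17$, it remains to treat $n=4$ and the odd primes below $8.2\times10^4$, or $1.8\times10^5$. We have not done this, and our method does not help with the Thue-Mahler equations that arise for the smallest exponents.

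The $abc$ conjecture predicts that $n\ll P(D)$. Theorem \ref{thm:main} has this shape when the field $M$ is fixed and the number of primes dividing $D$ is bounded. In general it falls well short, chiefly because of the factor $h^*$. This enters through Lemma \ref{lem:beta}, just as it does in the primitive divisor argument for odd $y$, and we do not see how to remove it by the present method.

\end{document}
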